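\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Density property of Stein nilmanifolds}
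\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in a simply connected real nilpotent Lie group $N$.
We prove that the Stein manifold $X=N_\C/\Gamma$ has the density property under
a parity condition on the Lie algebra of $N$. In particular, every nontrivial
principal $(\C^*)^r$-bundle over $(\C^*)^m$ has this property, and so does
$X\times\C^*$ whenever $X$ is not a torus. The proof uses complete vector
fields built from theta functions. It also applies to nontrivial
$\C^*$-bundles over twisted $SL_2$-character varieties.
\end{abstract}
\maketitle

\section{Introduction}

This paper carries the results of Donzelli, Dvorsky and Kaliman \cite{DDK} on
affine homogeneous spaces over to a class of non-algebraic homogeneous spaces.
The property in question was isolated by Varolin \cite{V1} as the hypothesis
under which the theory of Anders\'en and Lempert \cite{AL} works.

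\begin{definition}
For a complex manifold $X$ let $\cL(X)$ be the closure, under locally uniform
convergence, of the Lie algebra generated by the complete holomorphic vector
fields. One says that $X$ has the \emph{density property} if every holomorphic
vector field belongs to $\cL(X)$.
\end{definition}

On a Stein manifold this property yields approximation of isotopies by
automorphisms, Fatou--Bieberbach domains and embedding theorems (see \cite{F},
\cite{FK}). It was proved for semi-simple groups in \cite{TV}, for linear
algebraic groups in \cite{KK1}, and for their quotients by reductive subgroups
in \cite{DDK}, in each case up to a short list of exceptions. Kaliman and
Kutzschebauch \cite{KK2} then reached all connected affine homogeneous spaces
of linear algebraic groups other than $\C$ and tori. For Stein homogeneous
spaces of arbitrary complex Lie groups, Huckleberry and Isaev \cite{HI} showed
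that $\cL(X)$ is infinite-dimensional if $\dim X\ge2$.

Tori are expected to be true exceptions. Complete algebraic vector fields on
$(\C^*)^n$ preserve the Haar form \cite{A}, and the same has been conjectured
for holomorphic ones (see \cite{RR} and \cite[Problem 2.9]{FK}).

We study the closest relatives of tori. Let $N$ be a simply connected real
nilpotent Lie group, $\Gamma\subset N$ a lattice, and $G$ the complexification
of $N$. We call $X=G/\Gamma$ a \emph{Stein nilmanifold}. Like a torus, it is
built from copies of $\C^*$, has an invariant volume form, and retracts onto a
compact aspherical manifold of middle dimension. For non-abelian $N$ it is not
biholomorphic to any of the spaces in \cite{KK2}, because $\Gamma$ is not
virtually abelian. Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be the lower
central series of the Lie algebra of $N$.

\medskip
\textbf{Theorem.} \emph{Suppose that for some even $s\ge2$ the ideal
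$\fn_{s+1}$ does not contain the center of $\fn$, and that
$(\ad Q)^{s-1}P\notin\fn_{s+1}$ for some $P,Q\in\fn$. Then $G/\Gamma$ has the
density property.}
\medskip

The case $s=2$ shows that a principal torus bundle over a torus has the density
property as soon as it is nontrivial. It also shows that the conjectured
rigidity of tori fails for \emph{every} other Stein nilmanifold $X$: the
automorphisms of $X$ do not preserve the Haar form, $X$ contains a Runge
Fatou--Bieberbach domain, and $X\times\C^*$ has the density property.

The result falls short of a classification. We prove nothing about tori, and
some groups of odd class, such as the four-dimensional Engel group, remain
open. Remark \ref{odd} shows that for the Engel group the vector fields used
here cannot suffice.

The main new ingredient is a construction of entire functions on $X$ that decay
rapidly in both directions along a real one-parameter subgroup of $G$. Their
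moments along this subgroup produce complete vector fields of nonzero
divergence. For the Heisenberg group the resulting first integrals are
classical theta functions, whose realization on nilmanifolds is well known
\cite{AT}. Section 2 collects standard facts. In Section 3 we prove a criterion
for the density property, using a graded form of the bracket identity of
\cite{KK1}. Section 4 applies it to nilmanifolds and to bundles over character
varieties. The decaying functions are constructed in the Appendix.

\section{Preliminaries}

Manifolds are connected, and functions and vector fields are holomorphic.
Completeness refers to complex time. If $V$ is complete and $V^2f=0$, then $fV$
is complete \cite{V3}, since $f$ is an affine function of time on each orbit.
The field $fV$ is called an \emph{overshear} of $V$.

\begin{lemma}\label{dense}
Let $E$ be a holomorphic vector bundle on a Stein manifold $B$. An
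$\cO(B)$-submodule of $H^0(B,E)$ whose values span every fiber is dense.
\end{lemma}

\begin{proof}
Finitely many of its elements span $E$ over a Stein neighborhood of a given
compact $\cO(B)$-convex set. By Cartan's Theorem B any section is a combination
of them there. Approximate the coefficients by the Oka--Weil theorem.
\end{proof}

The next lemma is a convenient form of an argument from \cite{KK1}.

\begin{lemma}\label{D}
Let $X$ be a Stein manifold on which $\Aut X$ is transitive. Put
$\mathcal M=\{\nu:\cO(X)\nu\subset\cL(X)\}$ and
$D_x=\{\nu(x):\nu\in\mathcal M\}$.

{\rm (1)} The spaces $D_x$ form an $\Aut X$-invariant subbundle $D\subset TX$,
and $\mathcal M=H^0(X,D)$. In particular, $X$ has the density property if
$D_x=T_xX$ at one point.

{\rm (2)} If $W$ is complete, $Wf=0$ and $df|_{D_x}\ne0$, then $W(x)\in D_x$.
\end{lemma}

\begin{proof}
The module $\mathcal M$ is closed and $\Aut X$-invariant. Hence $\dim D_x$ is
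constant, and (1) follows from Lemma \ref{dense}. In (2) the flows of $W$ and
$fW$ preserve $D$. Therefore $f[W,\nu]-[fW,\nu]=\nu(f)W$ is a section of $D$
for every $\nu\in\mathcal M$.
\end{proof}

\subsection{Stein nilmanifolds (see \cite[Chapter 5]{CG}, \cite{GH})}
We keep the notation $N,\Gamma,G,X$ of the Introduction and put $\fg=\fn_\C$.
The quotient $N/\Gamma$ is compact, and $\log\Gamma$ spans a rational structure
on $\fn$. The center and the ideals $\fn_j$ are rational. If $\fc$ is a
rational ideal and $H=\exp\fc$, then $\Gamma\cap H$ is a lattice in $H$ and the
image of $\Gamma$ is a lattice in $N/H$. So $X$ maps onto a Stein nilmanifold
associated with $\fn/\fc$.

For central $\fc$ this map is a principal bundle whose group is the torus
$H_\C/(\Gamma\cap H)$. When $\fc$ is the whole center we call this group the
\emph{central torus}. It follows that $X$ is an iterated principal
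$\C^*$-bundle, and in particular that it is Stein.

We identify $A\in\fg$ with the complete vector field given by
$(Af)(x)=\frac d{dt}f(e^{tA}x)|_{t=0}$. These fields trivialize $TX$ and
preserve the volume form induced by the Haar form of $G$.

\section{Density property and $\C^*$-actions}

\begin{notation}
In this section $X\to B$ is any holomorphic principal $\C^*$-bundle over a
Stein manifold, and $Z$ is the vector field of the action. The space
$\cO_k=\{f\in\cO(X):Zf=kf\}$ of functions of \emph{weight} $k\in\Z$ is the
space of sections of a line bundle on $B$. The sum of these spaces is dense in
$\cO(X)$. By Lemma \ref{dense} the products of elements of $\cO_p$ and $\cO_q$
span a dense subspace of $\cO_{p+q}$.
\end{notation}

\begin{definition}
A \emph{theta triple} $(V,f,a)$ consists of a complete vector field $V$ with
$[Z,V]=lV$ and nonzero functions $f,a\in\cO_m$ such that
\[
Vf=0,\qquad Va\ne0,\qquad V^2a=0 .
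\]
Its \emph{weight} is $k=l+m$, that is, the weight of $Va$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that the automorphisms of $X$ commuting with the $\C^*$-action are
transitive on $X$, and that $X$ has theta triples of coprime weights
$k_+>0>k_-$. Then the bundle $D$ of Lemma \ref{D} contains $Z$ and the field
$V$ of every theta triple of nonzero weight. Hence $X$ has the density property
if no proper $\Aut X$-invariant subbundle of $TX$ contains all these fields.
\end{theorem}

In contrast with the compatible pairs of \cite{KK1} and \cite{DDK}, the
function $a$ need not be $Z$-invariant, and the products of first integrals of
$V$ and $Z$ need not span a space containing an ideal. One triple accounts only
for weights of one sign.

\begin{lemma}\label{half}
Under the transitivity assumption of Theorem \ref{criterion}, let $(V,f,a)$ be
a theta triple of weight $k$. Then $\cO_{jk}Z\subset\cL(X)$ for all $j\ge1$.
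\end{lemma}

\begin{proof}
Put $h=Va$ and take $u\in\cO_{-m}$. The fields $h^{j-1}fV$ and $h^{j-1}aV$ are
overshears of $V$, and both are eigenvectors of $\ad Z$ with eigenvalue $jk$.
The fields $auZ$ and $fuZ$ are complete because $au,fu\in\cO_0$. We have
\begin{align*}
[h^{j-1}fV,auZ]&=h^{j-1}f\,(hu+aVu)\,Z-jk\,h^{j-1}afu\,V,\\
[h^{j-1}aV,fuZ]&=h^{j-1}af\,(Vu)\,Z-jk\,h^{j-1}afu\,V.
\end{align*}
Subtracting gives $h^jfuZ\in\cL(X)$ for all $u\in\cO_{-m}$. Thus the closed
$\cO(B)$-module $\{v\in\cO_{jk}:\cO(B)vZ\subset\cL(X)\}$ is nonzero. It is
invariant under a transitive group, so its elements have no common zero. By
Lemma \ref{dense} it equals $\cO_{jk}$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Every integer is of the form $p+q$, where $p=ik_+$, $q=jk_-$ and $i,j\ge1$. For
$u\in\cO_p$ and $v\in\cO_q$, Lemma \ref{half} gives
\[
(q-p)\,uvZ=[uZ,vZ]\in\cL(X).
\]
Since $p\ne q$, we get $\cO_{p+q}Z\subset\cL(X)$. Hence
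$\cO(X)Z\subset\cL(X)$, and $Z$ is a section of $D$. If $(V,f,a)$ has weight
$k\ne0$, then $h=Va$ satisfies $Vh=0$ and $Zh=kh$. By Lemma \ref{D}(2) the
field $V$ lies in $D$ where $h\ne0$, and therefore everywhere. \qed

\medskip
On nilmanifolds the triples will come from the following observation.

\begin{lemma}\label{moments}
Let $V$ be a complete field commuting with $Z$, with flow $\varphi_t$, and let
$0\ne F\in\cO_k$. Suppose that for every compact $K\subset X$ there are $c,C>0$
such that
\[
|F(\varphi_t(x))|\le Ce^{-ct^2}\qquad(t\in\R,\ x\in K).
\]
Then $V$ belongs to a theta triple of weight $k$.
\end{lemma}

\begin{proof}
The functions $f_j(x)=\int_\R t^jF(\varphi_t(x))\,dt$ belong to $\cO_k$.
Shifting the variable $t$ shows that $Vf_0=0$ and $Vf_j=-jf_{j-1}$. The Fourier
transform of $t\mapsto F(\varphi_t(x))$ is entire, and its Taylor coefficients
are multiples of the $f_j(x)$. So not all $f_j$ vanish identically. If $j$ is
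the first index with $f_j\ne0$, then $(V,f_j,f_{j+1})$ is a theta triple.
\end{proof}

\section{Applications}

Let $X=G/\Gamma$ be a Stein nilmanifold again.

\begin{definition}
A \emph{weighted basis} of $\fn$ is a rational basis $e_1,\dots,e_r$ with real
numbers $w_j>0$ such that $[e_i,e_j]$ lies in the span of the $e_k$ with
$w_k\ge w_i+w_j$. We write $\fn^{\ge w}$ and $\fn^{>w}$ for the spans of the
$e_j$ with $w_j\ge w$ and $w_j>w$ respectively. These are rational ideals.
\end{definition}

The proof of the next statement is given in the Appendix.

\begin{theorem}\label{decay}
Let $s\ge2$ be even, and let $\fn$ have a weighted basis with all $w_j\le s$.
Let $P,Q\in\fn^{\ge1}$ satisfy $(\ad Q)^{s-1}P\ne0$. Fix a rational central
line, with its free $\C^*$-action on $X$, and fix $k\in\{1,-1\}$. Then there
are $\epsilon\in\R$ and $0\ne F\in\cO_k$ such that for $V=Q+i\epsilon P$ and
every compact $K\subset X$
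\[
|F(e^{tV}x)|\le Ce^{-c|t|^s}\qquad(t\in\R,\ x\in K),
\]
where $c,C>0$ depend on $K$.
\end{theorem}

To pass to finite covers we need one more lemma.

\begin{lemma}\label{cover}
Suppose that the central torus $T$ has dimension at least two, and let
$\Phi\subset T$ be a finite subgroup. If $X/\Phi$ has the density property,
then so does $X$.
\end{lemma}

\begin{proof}
Complete fields lift to covers, so $\cL(X)$ contains all $\Phi$-invariant
fields. For a character $\omega$ of $T$, viewed as a linear form on
$\operatorname{Lie}T$, let $\cO_\omega\subset\cO(X)$ be the weight space. It
suffices to show that $\cO_\omega A\subset\cL(X)$ for all $\omega\ne0$ and
$A\in\fg$.

Choose a character $\beta$ that is trivial on $\Phi$ and linearly independent
of $\omega$. Put $\alpha=\omega-\beta$, and choose $Y\in\operatorname{Lie}T$
with $\alpha(Y)=0$ and $\beta(Y)=1$. For $u\in\cO_\alpha$ and $v\in\cO_\beta$
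the field $uY$ is complete and $vA$ is $\Phi$-invariant. Hence
\[
[uY,vA]=uv\,A-v\,(Au)\,Y\in\cL(X).
\]
By Lemma \ref{dense}, applied on $X/T$, the products $uv$ span a dense subspace
of $\cO_\omega$. Taking $A=Y$ gives $\cO_\omega Y\subset\cL(X)$. Since
$v\,Au\in\cO_\omega$, the same formula now gives the claim for every $A$.
\end{proof}

Here is the main result.

\begin{theorem}\label{main}
Suppose that there are a weighted basis of $\fn$, an even $s\ge2$, and
$P,Q\in\fn^{\ge1}$ with $Q\notin[\fn,\fn]$, such that $\fn^{>s}$ contains
neither $(\ad Q)^{s-1}P$ nor the center of $\fn$. Then $X$ has the density
property.
\end{theorem}

\begin{proof}
Let $\bar X$ be the Stein nilmanifold associated with $\fn/\fn^{>s}$. Choose a
rational central line of $\fn$ that is not contained in $\fn^{>s}$. The
corresponding subgroup $S\simeq\C^*$ of the central torus acts on $\bar X$ with
a finite kernel $\Phi$. Then $X'=X/\Phi$ is a Stein nilmanifold of the same
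group $N$. The group $S/\Phi\simeq\C^*$ acts freely on $X'$ and on $\bar X$,
and the map $X'\to\bar X$ is $G$-equivariant.

Apply Theorem \ref{decay} to $\bar X$ and pull the functions back to $X'$. By
Lemma \ref{moments} we obtain theta triples of weights $1$ and $-1$ on $X'$.
The transitive group $G$ commutes with $S/\Phi$. So by Theorem \ref{criterion}
the bundle $D\subset TX'$ contains a field $V=Q+i\epsilon P$ with
$\epsilon\in\R$.

Choose a real linear form $\ell$ on $\fn/[\fn,\fn]$ that is integral on
$\log\Gamma'$, where $\Gamma'$ is the lattice of $X'$, and has $\ell(Q)\ne0$.
Then $\chi(g\Gamma')=e^{2\pi i\ell(\log g)}$ is a function on $X'$, and
$A\chi=2\pi i\ell(A)\chi$ for $A\in\fg$. Since $\ell(V)\ne0$, Lemma \ref{D}(2)
shows that $D$ contains every $A\in\ker\ell$. These fields together with $V$
span $\fg$. Thus $D=TX'$, and $X'$ has the density property.

If $\Phi$ is trivial we are done. Otherwise the ideal $\fn^{>s}$ is nonzero, so
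it contains a nonzero central vector. The center then has dimension at least
two, and Lemma \ref{cover} applies.
\end{proof}

The Theorem of the Introduction is the case of a basis adapted to the lower
central series, with $\fn^{\ge j}=\fn_j$. There the condition
$(\ad Q)^{s-1}P\notin\fn_{s+1}$ already forces $Q\notin\fn_2$.

\begin{corollary}\label{examples}
The following manifolds have the density property.

{\rm (1)} Every Stein nilmanifold of class two. In particular, the total space
of every nontrivial holomorphic principal $(\C^*)^r$-bundle over $(\C^*)^m$.

{\rm (2)} The product $X\times\C^*$, for every Stein nilmanifold $X$ that is
not a torus.

{\rm (3)} Every Stein nilmanifold of a free nilpotent group of even class.

{\rm (4)} The quotient $U_n(\C)/U_n(\Z)$ for $n\ge3$, where $U_n$ is the group
of upper unitriangular matrices.
\end{corollary}

\begin{proof}
Apply the Theorem of the Introduction with $s=2$ in (1) and (2), and with $s$
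equal to the class in (3). A bundle as in (1) is determined by its Chern class,
because the base is Stein. Write this class as
$\sum_{i<j}c_{ij}\,dx_i\wedge dx_j$ with $c_{ij}\in\Z^r$. Up to sign it is
realized by the lattice $\Z^m\times\Z^r$ in the group $\R^m\times\R^r$ with
product
\[
(x,z)(x',z')=\Big(x+x',\,z+z'+\sum_{i<j}c_{ij}x_ix_j'\Big).
\]
This group has class two unless all $c_{ij}$ vanish.

For (4) choose $0=\tau_1<1=\tau_2<\dots<\tau_n=2$, and give the matrix unit
$E_{ij}$ the weight $\tau_j-\tau_i$. Then Theorem \ref{main} applies with
$s=2$, $Q=E_{12}$ and $P=E_{2n}$.
\end{proof}

\begin{corollary}
Let $X$ be a Stein nilmanifold that is not a torus. Then some complete vector
field on $X$ has nonconstant divergence with respect to the Haar form.
Moreover, $X$ contains a Runge domain biholomorphic to $\C^{\dim X}$.
\end{corollary}

\begin{proof}
Let $\bar X$ correspond to $\fn/\fn_3$. It has a theta triple $(V,f,a)$ of
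weight one with $V$ induced by an element of $\fg$. Pull $a$ back to $X$. Then
$aV$ is complete on $X$, and its divergence $Va$ is nonconstant.

A Stein manifold with the density property has an automorphism with an
attracting basin biholomorphic to a Euclidean space \cite{V2}. The basin is
Runge, being an increasing union of automorphic images of a small Runge ball.
This applies to $\bar X$. The map $X\to\bar X$ is a composition of principal
$\C^*$-bundles. In such a bundle the preimage of a Runge $\C^m$ is a Runge
$\C^m\times\C^*$. The latter has the density property \cite{V1}, so it contains
a Runge $\C^{m+1}$. Induction finishes the proof.
\end{proof}

\begin{remark}\label{odd}
Let $\fn=\R Q\ltimes\fa$, where $\fa=\R^s$ is a rational abelian ideal on which
$\ad Q$ is a single nilpotent Jordan block. For even $s$ the manifold $X$ has
the density property by Theorem \ref{main}. For odd $s\ge3$ we claim that every
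overshear of every $0\ne V\in\fg$ is invariant under the central $\C^*$. Such
fields therefore do not generate a dense subalgebra. The case $s=3$ is the
Engel group.

It suffices to show that $V$ is injective on $\cO_k$ for $k\ne0$. Let
$f\in\cO_k$ satisfy $Vf=0$, and view $f$ as a function on $G$. Let $\phi$ be a
nonzero Fourier component of $f$ under right translations by $\exp\fa$, with
frequency $\xi\in\fa^*$. Then $V\phi=0$, $\phi$ is bounded on each coset $gN$,
and $\xi$ is nonzero on the center. Put $\psi(t)=\phi(e^{tQ})$. For
$u\in\fa_\C$ we have
\[
\phi(e^ue^{tQ})=e^{q_u(t)}\psi(t),\qquad q_u(t)=2\pi i\,\xi(e^{-t\ad Q}u),
\]
and $u\mapsto q_u$ is an isomorphism onto the polynomials of degree less than
$s$. If $V=cQ+u$, then $c\psi'+q_u\psi=0$. Hence $c\ne0$ and $\psi=e^p$ with
$\deg p\le s$. By boundedness, $\Re p(t)+Ct^{s-1}$ is bounded above on $\R$ for
every real $C$. This is impossible for odd $s$.
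\end{remark}

The torus $(\C^*)^{2g}$ is the variety of rank one local systems on a surface
of genus $g$. Corollary \ref{examples}(1) has an analogue in rank two, where
the triples come from non-abelian theta functions. For $g\ge3$ let
\[
M=\Big\{(A_j,B_j)\in SL_2(\C)^{2g}:\ \prod_jA_jB_jA_j^{-1}B_j^{-1}=-I\Big\}
\Big/PSL_2(\C).
\]
We use the following known facts.

(a) $M$ is a smooth connected affine variety of dimension $6g-6$ with the
cup product symplectic form $\Omega$ \cite{G1}. The traces $t_c$ along simple
closed curves of the punctured surface generate its coordinate ring \cite{PS}.
Their Hamiltonian fields $\xi_c$ are complete \cite{G2}.

(b) For a complex structure on the surface, $M$ is biholomorphic to a smooth
quasi-projective moduli space of logarithmic connections on rank two bundles
with fixed determinant of degree one. The connections on stable bundles form a
Zariski open set $U$ whose complement has codimension at least two. The set $U$
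is a torsor under the cotangent bundle of the projective moduli space $\cN$ of
these stable bundles (\cite{BR}, \cite{BM}). The fibers of $U\to\cN$ are
Lagrangian, since their tangent vectors are represented by $(1,0)$-forms.

(c) The group $H^2(\cN,\Z)\simeq\Z$ is generated by an ample line bundle
$\Theta$. The class of $\Omega$ is nonzero, since $\Omega$ restricts to a
symplectic form on the compact manifold of unitary representations \cite{AB}.

\begin{theorem}
The total space $X$ of any nontrivial holomorphic principal $\C^*$-bundle over
$M$ has the density property.
\end{theorem}

\begin{proof}
Since $M$ is Stein, the bundle has a holomorphic connection. The horizontal
lifts $\tilde\xi_c$ are complete and commute with $Z$. By (a) they span $TX$
together with $Z$. So the transitivity assumption of Theorem \ref{criterion}
holds.

By (b) and (c) the pull-back of $\Theta$ to $U$ extends to a line bundle on $M$
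that generates $H^2(M,\Z)$. Line bundles on $M$ are determined by their Chern
classes. After inverting the action if necessary, we may thus identify $\cO_m$
with the sections of the pull-back of $\Theta^{em}$, for some $e>0$.

A nonzero section of $T^*\cN\otimes\Theta^{el}$ defines a field $V$ on $X|_U$
whose flow translates the fibers of $U\to\cN$, and $[Z,V]=lV$. The flow extends
to $X$, because $X$ is Stein and the complement of $X|_U$ has codimension at
least two. For large $l$ the projections of these fields span the tangent
spaces of the fibers. Let $E\to\cN$ be the vector bundle of affine functions on
the fibers. For large $m$ there are a section $a$ of $E\otimes\Theta^{em}$ with
$Va\ne0$ and a nonzero section $f$ of $\Theta^{em}$. They extend to functions
on $X$, and we get theta triples of all large positive weights.

An orientation reversing homeomorphism of the punctured surface induces an
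automorphism of $M$ that changes the sign of $\Omega$. It acts by $-1$ on
$H^2(M,\Z)$, so it lifts to an automorphism of $X$ sending $Z$ to $-Z$. This
gives triples of all large negative weights, and Theorem \ref{criterion}
applies.

Take $x\in X$ over $b\in U$. Then $Z(x)\in D_x$, and the image $\bar D$ of
$D_x$ in $T_bM$ contains a Lagrangian subspace. If $dt_c$ vanishes on $\bar D$,
then $\xi_c(b)\in\bar D^\perp\subset\bar D$. Otherwise $\xi_c(b)\in\bar D$ by
Lemma \ref{D}(2), applied to $\tilde\xi_c$ and $t_c$. Thus $\bar D=T_bM$ and
$D_x=T_xX$.
\end{proof}

\section{Appendix: The proof of Theorem \ref{decay}}

\begin{notation}
Identify $G$ with $\fg$ by the exponential map. Let $Z_0$ generate the
intersection of $\Gamma$ with the given central line, so that
$e^{2\pi i\tau}\in\C^*$ acts as $\exp(\tau Z_0)$. The subspace
$\fc=\fn^{\ge s}+\R Z_0$ is rational and central. If $Z_0\notin\fn^{\ge s}$,
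substitute $Z_0$ for a basis vector of smallest weight occurring in $Z_0$. This
does not change the ideals $\fn^{\ge w}$. So we may assume that $\fc$ is
spanned by basis vectors. Let $J$ be the set of the remaining indices. Then
$\sigma_j:=s/w_j>1$ for $j\in J$.

The vector $Z_0$ is primitive in the lattice $\Gamma\cap\fc$. Hence the
integral forms $\lambda$ on $\fc$ with $\lambda(Z_0)=k$ span $\fc^*$. Choose
one for which
\[
\kappa:=\lambda\big((\ad Q)^{s-1}P\big)/s!\ne0,
\]
and extend it to $\fg$ by $\lambda(e_j)=0$ for $j\in J$. Replacing $P$ by $-P$,
which only changes the sign of $\epsilon$, we may assume that $\kappa>0$.

For each $\sigma>1$ there is a nonzero entire function $\psi$ with
\begin{equation}\label{GS}
|\psi(u+iv)|\le C\exp\big(-|u|^\sigma+C|v|^\sigma\big)\qquad(u,v\in\R).
\end{equation}
Up to rescaling, this is the nontriviality of the Gelfand--Shilov space
$S_{1/\sigma}^{1-1/\sigma}$ \cite[Chapter IV, \S\S7--8]{GS}. Choose such a
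function $\psi_j$ for each $\sigma_j$. For $x=\sum x_je_j\in G$ and $y\in N$
put
\[
\Psi(x)=e^{2\pi i\lambda(x)}\prod_{j\in J}\psi_j(x_j),\qquad
\|y\|=\max_{j\in J}|y_j|^{1/w_j}.
\]
Note that $\Psi(xz)=e^{2\pi i\lambda(z)}\Psi(x)$ for $z\in\fc_\C$. The required
function will be the Poincar\'e series
\begin{equation}\label{series}
F(g\Gamma)=\sum_{\gamma\in\Gamma/(\Gamma\cap\fc)}\Psi(g\gamma).
\end{equation}
\end{notation}

The number of classes $\gamma$ with $\|n\gamma\|\le\rho$ is bounded by a
polynomial in $\rho$. The bound is uniform in $n\in N$, because $N/\Gamma$ is
compact. Hence for every $c>0$
\begin{equation}\label{count}
\sup_{n\in N}\ \sum_\gamma e^{-c\|n\gamma\|^s}<\infty .
\end{equation}
In particular (\ref{series}) converges absolutely for $g\in N$.

\begin{lemma}\label{nonzero}
The functions $\psi_j$ can be chosen so that {\rm(\ref{series})} is nonzero at
some $g\in N$.
\end{lemma}

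\begin{proof}
Fix $g\in N$ with $\Psi(g)\ne0$. For real $\eta_j$ the functions
$e^{i\eta_jz}\psi_j(z)$ satisfy (\ref{GS}) with a larger constant. Using them
turns (\ref{series}) into
\[
\sum_\gamma\Psi(g\gamma)\exp\Big(i\sum_{j\in J}\eta_j(g\gamma)_j\Big).
\]
This is an absolutely convergent trigonometric series in $\eta$ with distinct
frequencies and a nonzero coefficient. So it is nonzero for some $\eta$.
\end{proof}

We fix such a choice. The parity of $s$ is used in the next lemma.

\begin{lemma}\label{estimate}
Let $\epsilon>0$ be small enough and $V=Q+i\epsilon P$. Then for every compact
$K\subset G$ there are $c,C>0$ such that
\[
\log|\Psi(e^{tV}ge^{-tQ}y)|\le C-c\,(|t|+\|y\|)^s
\qquad(t\in\R,\ g\in K,\ y\in N).
\]
\end{lemma}

\begin{proof}
Neither side changes if $y$ is multiplied by an element of $\fc$, so we assume
that $y_j=0$ for $j\notin J$. Put
\[
R=|t|+\|y\|,\qquad\theta=\|y\|/R,\qquad w=\min_jw_j,\qquad
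h=e^{tV}ge^{-tQ}y .
\]
It suffices to consider large $R$. Below, $C_1$ and the constants in
$O(\cdot)$ are independent of $K$ and of $\epsilon\in(0,1]$. The terms
$o(\cdot)$ refer to $R\to\infty$ and are uniform in all variables once $K$ is
fixed.

By the Campbell--Hausdorff formula, the $j$-th coordinate of a product is a
real polynomial in the coordinates of the factors, and each of its monomials
has weighted degree at most $w_j$. Since $P,Q\in\fn^{\ge1}$, the $i$-th
coordinates of $tP$ and $tQ$ are $O(R^{w_i})$. Also
$|y_i|\le\theta^wR^{w_i}$. The coordinates of $g$ are bounded and have positive
weights, so the monomials of $h_j$ that involve them contribute $o(R^{w_j})$.

The other monomials add up to the $j$-th coordinate of
$e^{t(Q+\zeta P)}e^{-tQ}y$ at $\zeta=i\epsilon$. This is a polynomial in
$\zeta$ with real coefficients of size $O(R^{w_j})$ and with constant term
$y_j$. Let $b_j(t,y)$ be its linear coefficient. Then
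\begin{align*}
\Re h_j&=y_j+O(\epsilon^2R^{w_j})+o(R^{w_j}),\\
\Im h_j&=\epsilon\,b_j(t,y)+O(\epsilon^2R^{w_j})+o(R^{w_j}),\\
b_j(t,y)&=b_j(t,0)+O(\theta^wR^{w_j}).
\end{align*}
The formula for the differential of the exponential map gives
\[
b(t,0)=\int_0^te^{\tau\ad Q}P\,d\tau=\sum_{m=1}^s\frac{t^m}{m!}(\ad Q)^{m-1}P .
\]
Since $s$ is even, $t^s=(1-\theta)^sR^s$ for both signs of $t$. Therefore
\[
\lambda(b(t,0))=\kappa(1-\theta)^sR^s+o(R^s).
\]

By (\ref{GS}) we have
\[
\log|\Psi(h)|\le O(1)-2\pi\Im\lambda(h)
-\sum_{j\in J}|\Re h_j|^{\sigma_j}
+O\Big(\sum_{j\in J}|\Im h_j|^{\sigma_j}\Big).
\]
Insert the preceding estimates, and use $\sigma_jw_j=s$ and
$\sum_{j\in J}|y_j|^{\sigma_j}\ge\theta^sR^s$. With
$\sigma=\min(2,\min_j\sigma_j)>1$ we obtain
\[
R^{-s}\log|\Psi(h)|\le
-\epsilon\big(2\pi\kappa(1-\theta)^s-C_1\theta^w\big)-\theta^s
+C_1\epsilon^\sigma+o(1).
\]
Choose $\theta_0>0$ so that the expression in parentheses is at least
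$\pi\kappa$ for $\theta\le\theta_0$. Apart from $o(1)$, the right side is at
most $-\pi\kappa\epsilon+C_1\epsilon^\sigma$ for $\theta\le\theta_0$, and at
most $-\theta_0^s+2C_1\epsilon$ for $\theta\ge\theta_0$. Both numbers are
negative for small $\epsilon$, and this choice of $\epsilon$ does not depend on
$K$.
\end{proof}

To finish, apply Lemma \ref{estimate} with $y=e^{tQ}\gamma$. Together with
(\ref{count}) it gives
\[
\sum_\gamma|\Psi(e^{tV}g\gamma)|
\le e^Ce^{-c|t|^s}\sum_\gamma e^{-c\|e^{tQ}\gamma\|^s}\le C'e^{-c|t|^s}
\qquad(g\in K).
\]
The case $t=0$ shows that (\ref{series}) converges locally uniformly on $G$.
Its sum is a holomorphic function on $X$ of weight $\lambda(Z_0)=k$. It is
nonzero by Lemma \ref{nonzero}, and the last inequality is the required decay.
This proves Theorem \ref{decay}. \qed

\end{document}
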